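\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Skew products and crossed products by way of a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the edges of a row-finite directed graph $E$ are labeled
in a discrete group $G$, and let $\gamma$ be the translation action on
the algebra of the skew product $E\times_cG$. Kaliszewski, Quigg and
Raeburn proved that $C^*(E\times_cG)$ is equivariantly isomorphic to a
crossed product of $C^*(E)$ by a coaction, and that
\[
C^*(E\times_cG)\times_\gamma G=C^*(E\times_cG)\times_{\gamma,r}G
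\cong C^*(E)\otimes\K(\ell^2(G)).
\]
We give a short proof, valid for all directed graphs, which needs no
uniqueness theorem and no duality theorem. The same argument treats
skew products of $r$-discrete groupoids.
\end{abstract}

\maketitle

\section{Introduction}

A directed graph $E$ determines a $C^*$-algebra $C^*(E)$, with a
projection $p_v$ for each vertex and a partial isometry $s_f$ for each
edge. If a function $c$ labels the edges in a discrete group $G$, then
$E$ is covered by a skew-product graph $E\times_cG$, and translation in
the second variable gives an action $\gamma$ of $G$ on
$C^*(E\times_cG)$. Using groupoids, Kumjian and Pask \cite{KP} found
that
\begin{equation}\label{full}
C^*(E\times_cG)\times_\gamma G\cong C^*(E)\otimes\K(\ell^2(G)).
\end{equation}
Kaliszewski, Quigg and Raeburn \cite[Theorems~2.4 and~3.1,
Corollaries~2.5 and~3.2]{KQR} obtained \eqref{full} for every
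row-finite graph, and added two statements. First, $c$ induces a
coaction $\delta$ on $C^*(E)$, and there is an isomorphism
\begin{equation}\label{coact}
C^*(E\times_cG)\cong C^*(E)\times_\delta G
\end{equation}
carrying $\gamma$ to the dual action $\widehat\delta$. Second, $\gamma$
is amenable, meaning that the regular representation is an isomorphism
\begin{equation}\label{amen}
C^*(E\times_cG)\times_\gamma G\cong C^*(E\times_cG)\times_{\gamma,r}G.
\end{equation}
Our purpose is to give a simpler proof of all three.

In \cite{KQR}, \eqref{coact} comes from the gauge-invariant uniqueness
theorem. A separate argument proves \eqref{full} by assembling an
inverse from strictly convergent sums in a multiplier algebra, and
\eqref{amen} follows on comparing these two results with Katayama's
duality theorem. Later treatments use similar tools. Deicke, Pask and
Raeburn \cite[Section~3]{DPR} allow arbitrary graphs, and apply the
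uniqueness theorem both to get \eqref{coact} and to show that $\delta$
is normal. Maloney, Pask and Raeburn \cite[Theorem~5.1]{MPR} carry the
multiplier proof of \eqref{full} over to higher-rank graphs. Ara, Buss
and Dalla Costa \cite{ABD} extend \eqref{coact} to separated graphs and
reach \eqref{full} through duality for maximal coactions; for ordinary
graphs they deduce amenability from nuclearity.

We start in Section~\ref{sec-full} with \eqref{full}. If $u_t$ denotes
the unitary implementing $\gamma_t$, then the elements
\[
u_{c(f)}s_{(f,e)}\quad\text{and}\quad p_{(v,e)}
\]
form a Cuntz-Krieger $E$-family in the crossed product itself. They
generate one corner of $C^*(E)\otimes\K(\ell^2(G))$, and the $u_t$ move
this corner to all the other matrix positions. There are no sums of
multipliers to construct, and so no commutation relations among them to
check. In Section~\ref{sec-coact} we see that \eqref{coact} is the
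restriction of \eqref{full} to $C^*(E\times_cG)$. In
Section~\ref{sec-red} we prove \eqref{amen} by testing the regular
representation on the same corner. There it multiplies each generator
by a unitary, and a telescoping product shows that this is an inner
operation on each gauge-invariant polynomial. We use nothing about
graph algebras beyond their definition: we need neither the structure
of the core nor the fact that the $p_v$ are nonzero.

Section~\ref{sec-gpd}, which is not needed for the graph results,
applies the same lemmas to an $r$-discrete groupoid $Q$. The analogue
of \eqref{coact} in \cite[Theorem~4.3]{KQR} assumes that the algebra of
the kernel of $c$ embeds in $C^*(Q)$, and the analogue of \eqref{full}
in \cite[Theorem~5.9]{KQR} assumes that $Q$ is amenable. Neither
assumption enters our argument. For a recent version of \eqref{coact}
for Fell bundles over groupoids, see \cite{Ho}.

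Several ingredients are borrowed. The map $\Theta$ which implements
\eqref{full} is the one in \cite{KQR}. Lemma~\ref{matrix} puts
coefficients into the matrix units of \cite[Lemma~5.2]{MPR}, and is in
the spirit of Cohen-Montgomery duality for graded rings \cite{CM};
algebraic counterparts of \eqref{coact} appear in \cite{AHLS,AC}.
Lemma~\ref{regular} and the absorption argument in Lemma~\ref{test} are
standard, and are proved here for completeness. The unitaries in
Lemma~\ref{normal} adapt those used by Cuntz \cite{Cu} for
endomorphisms of $\mathcal O_n$, and by Conti, Hong and Szyma\'nski
\cite[Section~2.2]{CHS} for graph algebras.

\subsection*{Conventions}
Graphs $E=(E^0,E^1,r,s)$ are arbitrary. A \emph{Cuntz-Krieger
$E$-family} consists of mutually orthogonal projections $P_v$
($v\in E^0$) and partial isometries $S_f$ ($f\in E^1$) such that
\begin{itemize}
\item[(CK1)] $S_f^*S_f=P_{r(f)}$;
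\item[(CK2)] for each $v$, the $S_fS_f^*$ with $s(f)=v$ are mutually
orthogonal subprojections of $P_v$, with sum $P_v$ if
$0<|s^{-1}(v)|<\infty$.
\end{itemize}
For row-finite graphs this is equivalent to the definition in
\cite{KQR}. The algebra $C^*(E)$ is generated by a universal family
$\{s_f,p_v\}$. It is the closed span of the \emph{words}, that is, the
finite products of the \emph{letters} $s_f$, $s_f^*$ and $p_v$. Each
word $w$ equals $p_vwp_{v'}$ for some vertices $v,v'$.

Throughout, $G$ is a discrete group with identity $e$, and tensor
products are spatial. We write $\chi_g$ for the characteristic function
of a point $g$, and $\eps_{g,h}$ for the matrix units of
$\K=\K(\ell^2(G))$. The left and right regular representations satisfy
\begin{equation}\label{units}
\lambda_t\eps_{g,h}=\eps_{tg,h},\qquad
\rho_t\eps_{g,h}=\eps_{gt^{-1},h},\qquad
\eps_{g,h}\rho_t=\eps_{g,ht}.
\end{equation}

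For an action $\gamma$ of $G$ on $B$, the full crossed product
$B\times_\gamma G$ contains $B$ and is the closed span of the elements
$bu_t$, where $u$ is a representation of $G$ by unitary multipliers and
$u_tbu_t^*=\gamma_t(b)$. If $\theta\colon B\to D$ is a homomorphism and
$U$ is a unitary representation of $G$ in $M(D)$ with
$\theta\circ\gamma_t=\Ad U_t\circ\theta$, then
$bu_t\mapsto\theta(b)U_t$ defines a homomorphism
$\theta\times U\colon B\times_\gamma G\to D$. It converts left and
right multiplication by $u_t$ into left and right multiplication
by~$U_t$.

\section{Skew-product graphs: the stable isomorphism}
\label{sec-full}

Fix a \emph{labeling} $c\colon E^1\to G$. As in \cite{KQR}, the graph
$E\times_cG$ has vertices $E^0\times G$ and edges $E^1\times G$, with
\[
r(f,t)=(r(f),t),\qquad s(f,t)=(s(f),c(f)t).
\]
Thus
\begin{equation}\label{edges}
s^{-1}(v,t)=\{(f,c(f)^{-1}t)\mid s(f)=v\}.
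\end{equation}
The action $\gamma$ is given by $\gamma_t(s_{(f,g)})=s_{(f,gt^{-1})}$
and $\gamma_t(p_{(v,g)})=p_{(v,gt^{-1})}$. We shall recognize its
crossed product from one corner.

\begin{lem}\label{matrix}
Let $A$ and $B$ be $C^*$-algebras, let $\gamma$ be an action of $G$ on
$B$, and let $\theta\colon B\to A\otimes\K$ be a homomorphism carrying
$\gamma$ to $\Ad(1\otimes\rho)$. Put
$\Theta=\theta\times(1\otimes\rho)$. Suppose that
$\iota\colon A\to B\times_\gamma G$ is a homomorphism such that
\begin{itemize}
\item[(i)] $\iota(A)u_t\iota(A)=0$ for $t\ne e$;
\item[(ii)] $B$ is generated by elements of the form
$u_g^*\iota(a)u_h$;
\item[(iii)] $\Theta(\iota(a))=a\otimes\eps_{e,e}$ for $a\in A$.
\end{itemize}
Then $\Theta$ is an isomorphism of $B\times_\gamma G$ onto
$A\otimes\K$.
\end{lem}

\begin{proof}
By (i), the formula $\Psi(a\otimes\eps_{g,h})=u_g^*\iota(a)u_h$ defines
a $^*$-homomorphism on the finitely supported matrices over $A$. Each
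such matrix lies in a $C^*$-subalgebra of the form $M_n(A)$, so $\Psi$
is contractive and extends to $A\otimes\K$. Its range contains $B$ by
(ii) and is invariant under right multiplication by each $u_t$, so
$\Psi$ is onto. By (iii) and \eqref{units}, $\Theta\circ\Psi=\id$.
Hence $\Psi$ is bijective, with inverse $\Theta$.
\end{proof}

\begin{thm}\label{thm-full}
For every directed graph $E$ and labeling $c\colon E^1\to G$, there is
a homomorphism $\theta\colon C^*(E\times_cG)\to C^*(E)\otimes\K$ with
\begin{equation}\label{theta}
\theta(s_{(f,t)})=s_f\otimes\eps_{c(f)t,t},\qquad
\theta(p_{(v,t)})=p_v\otimes\eps_{t,t}.
\end{equation}
It carries $\gamma$ to $\Ad(1\otimes\rho)$, and
$\Theta=\theta\times(1\otimes\rho)$ is an isomorphism
\[
C^*(E\times_cG)\times_\gamma G\cong C^*(E)\otimes\K.
\]
\end{thm}

\begin{proof}
The element which \eqref{theta} assigns to the edge $(f,t)$ has initial
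projection $p_{r(f)}\otimes\eps_{t,t}$, and the one assigned to
$(f,c(f)^{-1}t)$ has range projection $s_fs_f^*\otimes\eps_{t,t}$. In
view of \eqref{edges}, these facts give (CK1) and (CK2). So $\theta$
exists, and it is equivariant by \eqref{units}.

In the crossed product, put
\[
T_f=u_{c(f)}s_{(f,e)}=s_{(f,c(f)^{-1})}u_{c(f)}.
\]
The first expression gives $T_f^*T_f=p_{(r(f),e)}$. The second shows
that $T_f$ has the same range projection as $s_{(f,c(f)^{-1})}$, so by
\eqref{edges} relation (CK2) for $\{T_f,p_{(v,e)}\}$ at $v$ is relation
(CK2) for $E\times_cG$ at $(v,e)$. Hence there is a homomorphism
$\iota$ on $C^*(E)$ with
\begin{equation}\label{iota}
\iota(s_f)=s_{(f,c(f)^{-1})}u_{c(f)},\qquad \iota(p_v)=p_{(v,e)}.
\end{equation}

We check the conditions of Lemma~\ref{matrix}. For $t\neq e$ we have
\[
\iota(p_v)u_t\iota(p_{v'})=p_{(v,e)}p_{(v',t^{-1})}u_t=0,
\]
which gives (i) on words, and hence everywhere. Condition (ii) holds
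because
\[
s_{(f,t)}=u_t^*s_{(f,e)}u_t=u_{c(f)t}^*\iota(s_f)u_t,\qquad
p_{(v,t)}=u_t^*\iota(p_v)u_t.
\]
Finally,
$\Theta(T_f)=s_f\otimes\rho_{c(f)}\eps_{c(f),e}=s_f\otimes\eps_{e,e}$
and $\Theta(p_{(v,e)})=p_v\otimes\eps_{e,e}$, which gives (iii).
\end{proof}

\section{Skew-product graphs and coactions}
\label{sec-coact}

Recall that a nondegenerate injective homomorphism
$\delta\colon A\to A\otimes C^*(G)$ is a \emph{coaction} if
$(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta$, where
$\delta_G(t)=t\otimes t$. We only consider coactions for which the
subspaces $A_t=\{a\mid\delta(a)=a\otimes t\}$ have dense span; this
will be evident in our examples. Nondegenerate representations $\pi$ of
$A$ and $\mu$ of $C_0(G)$ form a \emph{covariant pair} if
\[
\pi(a)\mu(\chi_g)=\mu(\chi_{tg})\pi(a)
\qquad\text{for }a\in A_t\text{ and }t,g\in G
\]
(see \cite{Qu} or \cite[Lemma~3.1]{DPR}). The crossed product
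$A\times_\delta G$ is the closed span of the products
$j_A(a)j_G(\chi_g)$ for a universal covariant pair $(j_A,j_G)$, and
$\widehat\delta_t$ sends such a product to
$j_A(a)j_G(\chi_{gt^{-1}})$. We write
\[
\delta_\lambda=(\id\otimes\lambda)\circ\delta\colon
A\to A\otimes C_r^*(G).
\]

The following concrete description of $A\times_\delta G$ is often taken
as the definition; compare \cite[Theorem~4.1]{Ra}.

\begin{lem}\label{regular}
There is an injective homomorphism
$R\colon A\times_\delta G\to A\otimes\K$ such that
$R(j_A(a)j_G(\chi_g))=a\otimes\eps_{tg,g}$ for $a\in A_t$. It carries
$\widehat\delta$ to $\Ad(1\otimes\rho)$.
\end{lem}

\begin{proof}
The maps $\delta_\lambda$ and $\chi_g\mapsto1\otimes\eps_{g,g}$ form a
covariant pair, which gives $R$; equivariance follows from
\eqref{units}. Represent $A\times_\delta G$ faithfully and
nondegenerately on $H$, and define an isometry
$V\colon H\to H\otimes\ell^2(G)$ by
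$V\xi=\sum_gj_G(\chi_g)\xi\otimes\chi_g$. If $x=j_A(a)j_G(\chi_g)$ with
$a\in A_t$, then $x\xi\in j_G(\chi_{tg})H$, so
\[
(j_A\otimes\id)(R(x))V\xi=x\xi\otimes\chi_{tg}=Vx\xi.
\]
By linearity and continuity $(j_A\otimes\id)(R(x))V=Vx$ for all $x$,
and so $R$ is injective.
\end{proof}

\begin{thm}\label{thm-coact}
For every directed graph $E$ and labeling $c\colon E^1\to G$, the
formulas $\delta(s_f)=s_f\otimes c(f)$ and $\delta(p_v)=p_v\otimes1$
define a coaction of $G$ on $C^*(E)$, and $R^{-1}\circ\theta$ is an
isomorphism
\[
C^*(E\times_cG)\cong C^*(E)\times_\delta G
\]
carrying $\gamma$ to $\widehat\delta$.
\end{thm}

\begin{proof}
Write $A=C^*(E)$. Since each $c(f)$ is unitary,
$\{s_f\otimes c(f),p_v\otimes1\}$ is a Cuntz-Krieger family, so
$\delta$ exists. It is nondegenerate because the finite sums of
distinct $p_v$ form an approximate identity. The trivial representation
of $G$ supplies a left inverse, and the coaction identity holds on
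generators.

The map $\theta$ is injective, being the restriction of $\Theta$. Both
$\theta$ and $R$ are equivariant for $\Ad(1\otimes\rho)$, so we need
only compare their ranges. The range of $R$ is the closed span of the
elements $w\otimes\eps_{tg,g}$ in which $w$ is a word in $A_t$. Those
in which $w$ is a letter are exactly the elements in \eqref{theta} and
their adjoints. The others are products of these, because
\[
ww'\otimes\eps_{tt'g,g}
=(w\otimes\eps_{tt'g,t'g})(w'\otimes\eps_{t'g,g})
\qquad\text{for }w\in A_t,\ w'\in A_{t'}.
\]
Thus the ranges agree.
\end{proof}

\section{Skew-product graphs: the reduced crossed product}
\label{sec-red}

For an action $\gamma$ of $G$ on $B$, let
$\Lambda\colon B\times_\gamma G\to(B\times_\gamma G)\otimes C_r^*(G)$
be the homomorphism with $\Lambda(bu_t)=bu_t\otimes\lambda_t$.

\begin{lem}\label{test}
In the situation of Lemma~\ref{matrix}, if $\Lambda\circ\iota$ is
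injective, then the regular representation of $B\times_\gamma G$ is
faithful.
\end{lem}

\begin{proof}
Let $x$ belong to the ideal $\Theta(\ker\Lambda)$ of $A\otimes\K$, and
let $a$ be its $(g,h)$ entry. The ideal contains
$(1\otimes\eps_{e,g})x(1\otimes\eps_{h,e})=\Theta(\iota(a))$, so
$\Lambda(\iota(a))=0$ and $a=0$. Thus $\Lambda$ is injective.

Now represent $B\times_\gamma G$ faithfully and nondegenerately on $H$,
and define a unitary on $H\otimes\ell^2(G)$ by
$Z(\xi\otimes\chi_g)=u_g\xi\otimes\chi_g$. Then
\[
Z^*\Lambda(bu_t)Z(\xi\otimes\chi_g)
=\gamma_{tg}^{-1}(b)\xi\otimes\chi_{tg},
\]
so $\Lambda$ is unitarily equivalent to the regular representation.
\end{proof}

The next lemma says that $\delta$ is normal, which \cite{DPR} derives
from the gauge-invariant uniqueness theorem. Of the usual proof of that
theorem we keep only the averaging step.

\begin{lem}\label{normal}
For the coaction of Theorem~\ref{thm-coact}, $\delta_\lambda$ is
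injective.
\end{lem}

\begin{proof}
Represent $C^*(E)$ faithfully on $H$, and on $H\otimes\ell^2(G)$ put
\[
P_v=p_v\otimes1,\qquad S_f=s_f\otimes1,\qquad
S_f'=s_f\otimes\lambda_{c(f)}=\delta_\lambda(s_f).
\]
Then $S_f$ and $S_f'$ have the same initial projection $P_{r(f)}$ and
the same range. Define $W_0=1$ and, with sums in the strong operator
topology,
\[
W_{n+1}=\sum_fS_f'W_nS_f^*+\Bigl(1-\sum_fS_fS_f^*\Bigr).
\]
By induction, $W_n$ is a unitary commuting with every $P_v$. Indeed, if
this holds for $n$, then $S_f'W_nS_f^*$ is a unitary on the range of
$S_f$. These ranges are mutually orthogonal, and $W_{n+1}$ is the
direct sum of these unitaries and an identity operator. It commutes
with $P_v$ because $P_v$ acts as $0$ or $1$ on each range.

The definition gives $W_{n+1}S_f=S_f'W_nP_{r(f)}=S_f'W_n$. So for all
$n\ge0$,
\[
\delta_\lambda(s_f)=W_{n+1}S_fW_n^*,\quad
\delta_\lambda(s_f^*)=W_nS_f^*W_{n+1}^*,\quad
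\delta_\lambda(p_v)=W_nP_vW_n^*.
\]
Give the letters $s_f$, $s_f^*$, $p_v$ the weights $1$, $-1$, $0$. For
a word $w$ with $m$ letters and total weight $k$, the product
telescopes:
\[
\delta_\lambda(w)=W_{n+k}(w\otimes1)W_n^*\qquad\text{for all }n\ge m.
\]
If $a$ is a linear combination of words of weight $0$, we therefore
have $\delta_\lambda(a)=W_n(a\otimes1)W_n^*$ for large $n$. Hence
$\delta_\lambda$ is isometric on the closed span $\mathcal F$ of these
words.

The universal property gives automorphisms $\alpha_z$ of $C^*(E)$, for
$z\in\mathbb T$, which multiply each word of weight $k$ by $z^k$.
Approximating by combinations of words shows that, for every $a$, the
map $z\mapsto\alpha_z(a)$ is continuous and
$\int_{\mathbb T}\alpha_z(a)\,dz\in\mathcal F$. Also
$\delta_\lambda\circ\alpha_z=(\alpha_z\otimes\id)\circ\delta_\lambda$.
So if $\delta_\lambda(a)=0$, then $\int_{\mathbb T}\alpha_z(a^*a)\,dz$
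lies in $\mathcal F\cap\ker\delta_\lambda=\{0\}$. The integrand is
continuous and positive, and hence $a=0$.
\end{proof}

\begin{thm}\label{thm-amen}
For every directed graph $E$ and labeling $c\colon E^1\to G$, the
regular representation of $C^*(E\times_cG)\times_\gamma G$ is faithful.
Consequently
\[
C^*(E\times_cG)\times_\gamma G\cong
C^*(E\times_cG)\times_{\gamma,r}G\cong C^*(E)\otimes\K.
\]
\end{thm}

\begin{proof}
By \eqref{iota}, $\Lambda(\iota(s_f))=\iota(s_f)\otimes\lambda_{c(f)}$
and $\Lambda(\iota(p_v))=\iota(p_v)\otimes1$. Thus
$\Lambda\circ\iota=(\iota\otimes\id)\circ\delta_\lambda$. Here $\iota$
is injective by condition (iii) of Lemma~\ref{matrix}, hence so is
$\iota\otimes\id$, and $\delta_\lambda$ is injective by
Lemma~\ref{normal}. Now apply Lemma~\ref{test} and
Theorem~\ref{thm-full}.
\end{proof}

We have now proved \eqref{full}, \eqref{coact} and \eqref{amen}. As in
\cite{KP,KQR}, they apply to all free actions.

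\begin{cor}
If $G$ acts freely on a directed graph $F$, then the full and reduced
crossed products of $C^*(F)$ by the induced action coincide, and are
isomorphic to $C^*(F/G)\otimes\K$.
\end{cor}

\begin{proof}
We use the construction of Gross and Tucker \cite[Theorem~2.2.2]{GT}.
Choose a vertex $x_v$ in each vertex orbit $v$. Each edge orbit $f$
contains a unique edge $y_f$ with range $x_{r(f)}$; define $c(f)$ by
$s(y_f)=c(f)^{-1}\cdot x_{s(f)}$. Then $(v,t)\mapsto t^{-1}\cdot x_v$
and $(f,t)\mapsto t^{-1}\cdot y_f$ give an equivariant isomorphism of
$(F/G)\times_cG$ onto $F$, and Theorem~\ref{thm-amen} applies.
\end{proof}

\section{Skew-product groupoids and coactions}
\label{sec-gpd}

Let $Q$ be a locally compact Hausdorff groupoid which is $r$-discrete,
meaning that its range map is a local homeomorphism. Like \cite{KQR},
we use the description of $C^*(Q)$ as the enveloping $C^*$-algebra of
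$C_c(Q)$ \cite[Theorems~7.1 and~8.1]{QS}: every $^*$-homomorphism from
$C_c(Q)$ into a $C^*$-algebra extends to $C^*(Q)$. For a unit $v$, the
regular representation $\pi_v$ on $\ell^2(s^{-1}(v))$ is given by
$\pi_v(a)\chi_y=\sum_{s(x)=r(y)}a(x)\chi_{xy}$. We write
$C^*(Q)=C_r^*(Q)$ when $\bigoplus_v\pi_v$ is faithful on $C^*(Q)$. This
holds whenever $Q$ is amenable (\cite[Section~6.1]{AR},
\cite[Section~5.6]{BO}).

Given a continuous homomorphism $c\colon Q\to G$, the space $Q\times G$
becomes an $r$-discrete groupoid $Q\times_cG$ under
\[
(x,c(y)t)(y,t)=(xy,t),\qquad (x,t)^{-1}=(x^{-1},c(x)t),
\]
and $\beta_g(\phi)(x,t)=\phi(x,tg)$ defines an action $\beta$ on
$C^*(Q\times_cG)$. The sets $c^{-1}(t)$ are open and partition $Q$, so
the $^*$-algebra $C_c(Q)$ is graded by the subspaces
$C_t=C_c(c^{-1}(t))$. Write $[a,g]$ for the function
$(x,h)\mapsto a(x)\chi_g(h)$. Then $C_c(Q\times_cG)$ is the direct sum
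of the subspaces $[C_t,g]$, and for $a\in C_c(Q)$ and $b\in C_t$ the
definitions give
\begin{equation}\label{rules}
\begin{gathered}
{}[a,g][b,h]=\begin{cases}[ab,h]&\text{if }g=th,\\
0&\text{otherwise,}\end{cases}\\
{}[b,h]^*=[b^*,th],\qquad \beta_g([b,h])=[b,hg^{-1}].
\end{gathered}
\end{equation}

\begin{thm}\label{thm-gpd}
For all $Q$ and $c$ as above, the following hold.
\begin{itemize}
\item[(a)] $C^*(Q\times_cG)\times_\beta G\cong C^*(Q)\otimes\K$.
\item[(b)] There is a coaction $\delta$ on $C^*(Q)$ with
$\delta(b)=b\otimes t$ for $b\in C_t$, and an isomorphism
$C^*(Q\times_cG)\cong C^*(Q)\times_\delta G$ carrying $\beta$ to
$\widehat\delta$.
\item[(c)] If $C^*(Q)=C_r^*(Q)$, then the regular representation of
$C^*(Q\times_cG)\times_\beta G$ is faithful.
\end{itemize}
\end{thm}

\begin{proof}
(a) For $b\in C_t$ put
\[
\theta([b,h])=b\otimes\eps_{th,h},\qquad \iota(b)=u_t[b,e],
\]
and extend linearly. By \eqref{rules} and \eqref{units}, $\theta$ is a
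$^*$-homomorphism carrying $\beta$ to $\Ad(1\otimes\rho)$. For
$a\in C_g$ and $b\in C_t$, the element
\[
\iota(a)u_k\iota(b)=u_{gkt}[a,kt][b,e]
\]
is $\iota(ab)$ if $k=e$ and is $0$ otherwise. Also
$\iota(b)^*=[b^*,t]u_t^*=u_t^*[b^*,e]=\iota(b^*)$. So $\theta$ and
$\iota$ extend to homomorphisms on $C^*(Q\times_cG)$ and $C^*(Q)$, and
condition (i) of Lemma~\ref{matrix} holds. Conditions (ii) and (iii)
follow from $[b,h]=u_{th}^*\iota(b)u_h$ and
$\rho_t\eps_{t,e}=\eps_{e,e}$.

(b) The formula for $\delta$ defines a $^*$-homomorphism on $C_c(Q)$,
which extends to $C^*(Q)$. It is nondegenerate because
$\delta(b)(a\otimes t^{-1}h)=ba\otimes h$ for $b\in C_t$. Injectivity
and the coaction identity follow as in Theorem~\ref{thm-coact}. By the
proof of (a), $\theta$ is injective. The ranges of $\theta$ and $R$ are
both the closed span of the $b\otimes\eps_{th,h}$ with $b\in C_t$ and
$t,h\in G$, so $R^{-1}\circ\theta$ is the required isomorphism.

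(c) The isometry $V\colon\chi_y\mapsto\chi_y\otimes\chi_{c(y)}$
satisfies $(\pi_v\otimes\id)(\delta_\lambda(b))V=V\pi_v(b)$ for
$b\in C_t$, and hence for all $b\in C^*(Q)$. So
$\ker\delta_\lambda\subseteq\bigcap_v\ker\pi_v=\{0\}$. Thus
$\Lambda\circ\iota=(\iota\otimes\id)\circ\delta_\lambda$ is injective,
and Lemma~\ref{test} applies.
\end{proof}

\begin{rem}
Without some hypothesis as in (c), the full crossed product in (a)
cannot be replaced by the reduced one. Take $Q=G$ to be the free group
on two generators and $c=\id$. Then $[\chi_t,h]\mapsto\eps_{th,h}$
identifies $C^*(Q\times_cG)$ with $\K$ and $\beta$ with $\Ad\rho$. The
reduced crossed product is therefore $\K\otimes C_r^*(G)$, which is
simple \cite{Po}, whereas $C^*(G)\otimes\K$ is not. So Corollary~4.5 in
the arXiv version of \cite{KQR} needs such a hypothesis too.
\end{rem}

\end{document}
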